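# Complete deformable hypersurfaces of ℝ⁴ and the Calabi–Choe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Sbrana–Cartan hypersurfaces of the discrete class by the solutions of one linear equation. We show that both the discrete and the continuous class contain entire graphs in ℝ⁴, so the global rigidity theorem of Dajczer and Gromoll fails in the dimension they left open. We also construct complete minimal hypersurfaces of ℝ⁴ with zero Gauss–Kronecker curvature that are not cylinders, answering a question of Hasanis, Savas-Halilaj and Vlachos. For this we solve a problem of Choe: every ball of S³ contains a complete immersed minimal disc.

## 1. Introduction

An *isometric deformation* of a hypersurface $f:M^n\to\mathbb R^{n+1}$, $n\ge3$, is an immersion into $\mathbb R^{n+1}$ with the same metric that is not congruent to $f$ as a map. The *rank* of $f$ is that of its second fundamental form. "Nowhere" means "on no nonempty open set".

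### Previous results

**The local problem.** A deformable hypersurface without flat points has rank two. Sbrana [Sb] and Cartan [Ca] divided such hypersurfaces into four classes:

- *surface-like*: cylinders over surfaces in $\mathbb R^3$ or over cones in $\mathbb R^4$;
- *ruled* by open subsets of $(n-1)$-planes;
- *continuous*, with a one-parameter family of deformations;
- *discrete*, with exactly one deformation.

Their description of the discrete class is an overdetermined nonlinear system. Special solutions were found in [DFT, DF]. Dajczer and Jimenez [DJ] obtained many more from the infinitesimal bendings classified by Dajczer and Vlachos [DV], and left the classification open.

**The global problem.** Dajczer and Gromoll [DG] proved that a complete hypersurface bends only along ruled strips, provided it has no open subset $L^3\times\mathbb R^{n-3}$ with $L^3$ unbounded. Jimenez [J] proved the infinitesimal analogue. Both results leave out dimension three. To my knowledge, no complete hypersurface of the continuous or discrete class was known.

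**The minimal case.** Hasanis, Savas-Halilaj and Vlachos [HSV] asked whether every complete minimal hypersurface of $\mathbb R^4$ with zero Gauss–Kronecker curvature is a cylinder. They proved this for rank two and scalar curvature bounded below. The best result [DKSV] proves it whenever the Omori–Yau maximum principle holds, in particular for proper immersions.

**Choe's problem.** Nadirashvili [N] constructed a complete minimal disc in a ball of $\mathbb R^3$. Choe [Ch] asked whether an open hemisphere of $S^3$ contains a complete immersed minimal surface. The recent paper of Bessa and Pessoa [BP] treats this as open and proves further obstructions.

### New results

**Theorem A.** *For every $\varepsilon>0$ there are real-analytic entire graphs $M_1,M_2\subset\mathbb R^4$ over $\mathbb R^3$, of slope less than $\varepsilon$, of rank two everywhere, nowhere ruled and nowhere surface-like, such that:*

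1. *$M_1$ belongs to a smooth one-parameter family of pairwise noncongruent isometric embeddings, all of which are entire graphs;*
2. *$M_2$ has exactly one isometric deformation up to congruence, and it is an entire graph.*

**Theorem B.** *There are complete minimal immersions $\mathbb R^3\to\mathbb R^4$ of rank two everywhere that are nowhere ruled and nowhere surface-like. In particular, they have zero Gauss–Kronecker curvature and are not cylinders. Each has a circle of isometric minimal deformations.*

*Moreover, every nowhere surface-like minimal hypersurface of rank two in $\mathbb R^4$ is, near each point of an open dense set, a smooth limit of such complete hypersurfaces.*

**Theorem C.** *Every open ball of $S^3$ contains a complete minimally immersed disc without umbilic points.*

Theorem D, stated in §2, is the classification sought in [DJ], for all $n\ge3$. It parametrizes the discrete class by the solutions of a linear equation with arbitrary potential, subject only to inequalities. Theorem A is proved in §3 and Theorem B in §5. The proof of Theorem C, in §4, can be read independently.

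## 2. Classification of the discrete class

### 2.1. The deformation equations

This subsection recalls classical material (see [DFT, DT]) in the form we need.

Let $f$ have rank two. Locally, let $\pi:M\to L$ be the projection onto the surface of relative nullity leaves. The Gauss map descends to an immersion $g:L\to S^n$, and each $\mathrm{II}_m$ is a nondegenerate form on $T_{\pi(m)}L$. We use the following fact.

**(F)** *$f$ is locally surface-like exactly when the forms $\mathrm{II}_m$ are proportional along each leaf.*

Indeed, the Lie derivative of $\mathrm{II}$ along a nullity field $T$ is $-\mathrm{II}(C_T\cdot,\cdot)$, where $C_T$ is the splitting tensor. Surface-like hypersurfaces are characterized by $C_T\in\mathbb R I$ for all $T$ [DT, Chapter 7].

Any other solution of the Gauss equation has the form $\widetilde{\mathrm{II}}=\mathrm{II}(D\cdot,\cdot)$, where $D_m\in\operatorname{End}T_{\pi(m)}L$ and $\det D=1$. Its Codazzi equation says
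$$d(dg\circ D)\ \text{ is parallel to } g. \tag{1}$$
Contracting with a nullity vector shows that $D$ is constant along leaves.

Suppose $\tilde f$ realizes $\widetilde{\mathrm{II}}$, with normal $\tilde g$. Define $R\in O(n+1)$ by $R\,df=d\tilde f$ and $Rg=\tilde g$. The Gauss formulas give $R^{-1}dR(X)f_*Y=(\widetilde{\mathrm{II}}-\mathrm{II})(X,Y)g$. Since $R^{-1}dR$ is skew,
$$R^{-1}dR=\eta g^T-g\eta^T,\qquad \eta=dg\circ(D-I). \tag{2}$$
In particular, $R$ is a function on $L$.

Coordinates $(u,v)$ on $L$ will be either real, with $\kappa=1$, or complex conjugate, $(u,v)=(z,\bar z)$, with $\kappa=i$. In both cases
$$d^ck=\kappa(k_u\,du-k_v\,dv)$$
is real when $k$ is real.

**Lemma 1.** *Suppose $\mathrm{II}=A\,du^2+B\,dv^2$, where $AB\ne0$ and $A/B$ is nonconstant on every open subset of every leaf. Then $f$ is nowhere ruled and nowhere surface-like, and*
$$g_{uv}\equiv\Gamma^1g_u+\Gamma^2g_v\pmod g$$
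*for some functions $\Gamma^1,\Gamma^2$. The solutions of the Gauss–Codazzi equations are exactly the forms $\theta A\,du^2+\theta^{-1}B\,dv^2$, where $\theta$ is real and nonzero if $\kappa=1$, unimodular if $\kappa=i$, and $\tau=\theta^2$ satisfies*
$$d\tau=2\Gamma^2\tau(1-\tau)\,du+2\Gamma^1(1-\tau)\,dv. \tag{3}$$

*Proof.* The forms $\mathrm{II}_m$ along a leaf span all diagonal forms. So they are not proportional, and they have no common isotropic direction. A ruling would contain the nullity leaves and give such a direction. This proves the first claim.

Differentiate $\langle g_u,df\rangle=-A\,du$ and wedge with $du$. This gives $du\wedge dv\wedge\langle g_{uv},df\rangle=0$. Thus $g_{uv}$ is orthogonal to the leaves and lies in the span of $g,g_u,g_v$.

Symmetry of $\mathrm{II}_m(D\cdot,\cdot)$ along a leaf forces $D=\operatorname{diag}(\theta,\theta^{-1})$. Then (1) reads $(\theta g_u)_v\equiv(\theta^{-1}g_v)_u\pmod g$. The coefficients of $g_u$ and $g_v$ give (3). ∎

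### 2.2. The classification

Let $L$ be a simply connected plane domain and $q$ any smooth real function on it. Let $\Phi=(\varphi,\varphi_0):L\to\mathbb R^{n+1}\times\mathbb R$ satisfy
$$\Phi_{uv}=q\Phi,\qquad \Phi,\Phi_u,\Phi_v,\Phi_{uu},\Phi_{vv}\ \text{ linearly independent at each point}. \tag{4}$$
Choose a skew matrix function $\Omega$ and a vector function $w$ with
$$d\Omega=\varphi\,d^c\varphi^T-d^c\varphi\,\varphi^T,\qquad dw=\varphi_0\,d^c\varphi-\varphi\,d^c\varphi_0. \tag{5}$$
These are analogues of Lelieuvre's formulas. Their right sides are closed exactly when $\Phi\wedge\Phi_{uv}=0$, because
$$d(k\,d^cl-l\,d^ck)=-2\kappa(kl_{uv}-lk_{uv})\,du\wedge dv.$$
Put $\ell(p,x)=\langle\varphi(p),x\rangle-\varphi_0(p)$ and $\rho=|(I-\Omega)^{-1}\varphi|^2$. Define
$$M=\{(p,x)\in L\times\mathbb R^{n+1}:\ \ell=\ell_u=\ell_v=0,\ \ \ell_{uu}\ell_{vv}\ne0,\ \ \kappa\rho\ne1\},$$
$$f_\pm=x\pm(\Omega x+w),\qquad E=\Big(\log\frac{1+\kappa\rho}{1-\kappa\rho}\Big)_{uv}. \tag{6}$$
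The envelope $x$ is the infinitesimally bendable hypersurface of [DV], and the passage to $f_\pm$ is the one used in [DJ]. The new points are the exact criterion (b) and the converse (c).

**Theorem D.**

*(a) The maps $f_\pm:M^n\to\mathbb R^{n+1}$ are rank-two immersions with the same metric. They are nowhere congruent, nowhere ruled and nowhere surface-like.*

*(b) Let $U\subset M$ be connected and open. If $E\equiv0$ on $U$, then $f_\pm|_U$ are in the continuous class. Otherwise $f_+|_U$ and $f_-|_U$ are the only isometric immersions of $U$ into $\mathbb R^{n+1}$, up to congruence.*

*(c) Conversely, let $f_+,f_-$ be isometric, nowhere congruent hypersurfaces of rank two, with $f_+$ nowhere ruled and nowhere surface-like. Near each point of an open dense set, they are given by (4)–(6) after a rigid motion of $f_-$.*

*Proof.* (a) At a point of $M$, a linear relation among $\varphi,\varphi_u,\varphi_v$ would also hold for $\Phi,\Phi_u,\Phi_v$. So these three vectors are independent, and $M$ is an $n$-manifold submersed onto an open subset of $L$. Put $a=\ell_{uu}$ and $b=\ell_{vv}$. Differentiating the defining equations gives
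$$\langle\varphi,dx\rangle=0,\qquad\langle\varphi_u,dx\rangle=-a\,du,\qquad\langle\varphi_v,dx\rangle=-b\,dv. \tag{7}$$
Thus $x$ is an immersion with second fundamental form $(a\,du^2+b\,dv^2)/|\varphi|$. By (4), the affine functions $a,b$ are linearly independent on each fibre.

By (5), $d\Omega\,x+dw=0$ on $M$. Hence $df_\pm=(I\pm\Omega)dx$, and both maps induce the metric $|dx|^2+|\Omega\,dx|^2$. The vectors $\nu_\pm=(I\mp\Omega)^{-1}\varphi$ are normal to $f_\pm$, and $|\nu_\pm|^2=\langle\nu_\pm,\varphi\rangle=\rho$. Differentiating their definition gives
$$(I\mp\Omega)\,d\nu_\pm=d\varphi\pm d\Omega\,\nu_\pm\equiv d\varphi\mp\rho\,d^c\varphi\pmod\varphi.$$
Pairing with $dx$ and using (7), we obtain
$$\mathrm{II}_\pm=\rho^{-1/2}\big[(1\mp\kappa\rho)\,a\,du^2+(1\pm\kappa\rho)\,b\,dv^2\big]. \tag{8}$$
Lemma 1 now applies. Relative to $f_+$, the immersion $f_-$ corresponds to $\theta_0=(1+\kappa\rho)/(1-\kappa\rho)$, and $\tau_0=\theta_0^2$ never equals $1$.

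(b) The integrability condition of (3) is
$$(1-\tau)\big[(\Gamma^1_u-2\Gamma^1\Gamma^2)-\tau(\Gamma^2_v-2\Gamma^1\Gamma^2)\big]=0.$$
Since $\tau_0$ solves (3), we have
$$2\Gamma^1=\frac{(\tau_0)_v}{1-\tau_0},\qquad 2\Gamma^2=\frac{(\log\tau_0)_u}{1-\tau_0}.$$
It follows that $\Gamma^2_v-2\Gamma^1\Gamma^2=E/(1-\tau_0)$ and $\Gamma^1_u-2\Gamma^1\Gamma^2=\tau_0E/(1-\tau_0)$. The condition therefore becomes
$$(1-\tau)(\tau_0-\tau)E=0.$$
If $E\equiv0$, Frobenius' theorem gives a local one-parameter family of solutions. (For $\kappa=i$, (3) is a real system for $\arg\tau$.) If $E\ne0$ at some point, every solution equals $1$ or $\tau_0$ there, and hence on all of $U$, by uniqueness along paths.

(c) Write $\mathrm{II}_-=\mathrm{II}_+(D\cdot,\cdot)$. Suppose $D=\pm I+N$ on an open set, with $N\ne0$ and $N^2=0$. Then $\mathrm{II}_+(N\cdot,\cdot)$ is a Codazzi tensor of rank one, so its kernel is a totally geodesic hyperplane field. The form $\mathrm{II}_+$ vanishes on this field, because $\ker N=\operatorname{im}N$ and $N$ is self-adjoint for $\mathrm{II}_+$. So $f_+$ would be ruled.

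The case $D=\pm I$ is excluded too. Hence $D$ has distinct eigenvalues $\theta^{\pm1}$ on an open dense set. Choose coordinates $(u,v)$ along its eigendirections; in the nonreal case these are isothermal coordinates. Define the real function $\rho$ by $\kappa\rho=(\theta-1)/(\theta+1)$. Interchanging $u$ and $v$ if necessary, we have $\rho>0$.

Move $f_-$ so that $R=I$ at the chosen point. Nearby, put
$$S=(I+R)^{-1},\qquad\Omega=2S-I,\qquad x=\tfrac12(f_++f_-),\qquad\psi=S^Tg.$$
Since $S^T=SR=I-S$, the matrix $\Omega$ is skew. Also $df_\pm=(I\pm\Omega)dx$, $\langle\psi,dx\rangle=0$ and $\langle\psi,g\rangle=\frac12$. By (2),
$$d\Omega=-2S^T(R^{-1}dR)S=2(\psi\chi^T-\chi\psi^T),\qquad\chi=S^Tdg\circ(D-I).$$
Consequently, modulo $\psi$,
$$d\psi=S^Tdg-\tfrac12d\Omega\,g\equiv\tfrac12S^Tdg\circ(D+I),\qquad\text{so}\qquad\chi\equiv2\rho\,d^c\psi.$$
Thus $\varphi=2\sqrt\rho\,\psi$ satisfies the first equation in (5), and $|(I-\Omega)^{-1}\varphi|^2=\rho$.

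The function $\varphi_0=\langle\varphi,x\rangle$ satisfies $d\varphi_0=\langle d\varphi,x\rangle$. So it descends to $L$, and $\ell=\ell_u=\ell_v=0$. The function $w=\frac12(f_+-f_-)-\Omega x$ satisfies $dw=-d\Omega\,x$, which is the second equation in (5). Closedness of (5) gives $\Phi_{uv}=q\Phi$.

The derivation of (7) and (8) now applies. It shows that $ab\ne0$ and that $\varphi,\varphi_u,\varphi_v$ are independent. Wherever the five vectors in (4) are dependent, $a/b$ is therefore constant on the leaf. By (F), this happens on no open set. ∎

### 2.3. A complete polynomial example

Take $z=\alpha+i\beta\in\mathbb C$, $q=0$, $0<t<1$ and
$$\Phi=\sqrt t\,\big(-\alpha,\,-\beta,\,\alpha\beta,\,1;\ \tfrac12(\beta^2-\alpha^2)\big),$$
with $\Omega(0)=0$ and $w(0)=0$. For $s\in\mathbb R$ write $k=1-is$. Then (6) gives two maps $\mathbb C\times\mathbb R\to\mathbb C\times\mathbb R^2$:
$$f_\pm(z,s)=\Big(\overline{kz},\ s,\ \tfrac12\operatorname{Re}(kz^2)\Big)\pm t\Big(\tfrac i6kz^3,\ -\tfrac1{24}\operatorname{Re}(kz^4),\ \tfrac12\operatorname{Im}(kz^2)\Big).$$
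Equality of their metrics can be checked directly from the identity $dy_0\,dy_4-4\,dy_1\,dy_3+3\,dy_2^2=0$ for $y_j=kz^j$.

The first summand is an entire graph, congruent to Takagi's cubic [T]. The metric of $f_\pm$ dominates that of this graph, so it is complete. Finally, $\rho=t+t(1-t^2)|z|^2+O(|z|^3)$, so $E(0)\ne0$. This complete metric on $\mathbb R^3$ thus has exactly two isometric immersions into $\mathbb R^4$.

## 3. Entire graphs: proof of Theorem A

We will use the following observation. A complete connected hypersurface of $\mathbb R^4$ whose unit normal stays uniformly close to $e_4$ is an entire graph of small slope, because its projection to $\mathbb R^3$ is a covering.

### Step 1. An auxiliary manifold

On the unit disc $\mathbb D$ put
$$\zeta=\frac{1+z^4}{1-z^4},\qquad h=\operatorname{Re}\zeta>0.$$
Call the four points $z^4=1$ *corners*. Form $\Sigma$ from $(\overline{\mathbb D}\setminus\{\text{corners}\})\times S^1$ by collapsing the circles over boundary points. The collapsed set is the *axis*.

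Give $\Sigma$ the metric $|d\zeta|^2+h^2d\vartheta^2$, changing $|d\zeta|^2$ near $z=0$ to a smooth positive multiple of $|dz|^2$. Away from $z=0$ this is the Euclidean metric in cylindrical coordinates. So $\Sigma$ is a smooth complete 3-manifold with four Euclidean ends, one at each corner.

All functions below are $S^1$-invariant. For these, the Laplacian $\Delta k$ of $\Sigma$ is a positive multiple of the planar expression $\operatorname{div}(h\nabla k)$.

Let $r\ge1$ be smooth and equal to $|\zeta|$ on the ends. Define $L^4_\mu$ by $\int|k|^4r^{-4\mu-3}<\infty$. Let $\mathcal X$ consist of the functions with $\nabla^jk\in L^4_{-3/4-j}$ for $j=0,1,2$, and let $\mathcal Y=L^4_{-11/4}$. We use two standard facts ([Ba, Theorem 1.2 and Proposition 2.2]; the number of ends plays no role):

- $\Delta:\mathcal X\to\mathcal Y$ is an isomorphism;
- $r^{3/4}|k|+r^{7/4}|\nabla k|\le C\|k\|_{\mathcal X}$.

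### Step 2. Five solutions of a linear equation

Fix a smooth $y_0:\Sigma\to\mathbb R^3$ that is constant on each end, with values the four vertices of a regular tetrahedron centred at $0$. Put
$$y=\delta y_0+y_1,\qquad g=\big(y,\sqrt{1-|y|^2}\big).$$
For small $\delta>0$, the implicit function theorem gives $y_1\in\mathcal X^3$ of norm $O(\delta)$ such that $\Delta y+|\nabla g|^2y=0$. The vector $\Delta g+|\nabla g|^2g$ is orthogonal to $g$, so its fourth component vanishes too. Thus all components of $g$ solve
$$\Delta k+|\nabla g|^2k=0, \tag{9}$$
and
$$|g-e_4|\le C\delta,\qquad|\nabla g|\le C\delta r^{-7/4}. \tag{10}$$
The limits of $g$ at the four corners form a basis of $\mathbb R^4$.

For the fifth solution write $z^2=\tanh\frac{\mu+i\nu}2$, with $|\nu|<\pi/2$. Then $\zeta=\cosh(\mu+i\nu)$ and $h=\cosh\mu\cos\nu$. The function $\gamma_0=\operatorname{artanh}(\sin\nu)$ has $\partial_\nu\gamma_0=1/\cos\nu$, so it is harmonic off the axis.

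Since $|\gamma_0|\le\log(Cr/h)$, we have $|\nabla g|^2\gamma_0\in\mathcal Y$. By (10), $\Delta+|\nabla g|^2:\mathcal X\to\mathcal Y$ is invertible for small $\delta$. Hence (9) has a solution $\gamma=\gamma_0+\gamma_1$ off the axis, with $\gamma_1\in\mathcal X$.

By elliptic regularity, $g$ and $\gamma$ are real-analytic on $\mathbb D$. Multiplication by $\sqrt h$ removes the first-order terms of (9). Therefore
$$\Phi=\sqrt h\,(g,\gamma)$$
satisfies an equation $\Phi_{z\bar z}=q\Phi$.

The functions $g$ and $\gamma_1$ are bounded, and near the corners $|\partial_\nu g|+|\partial_\nu\gamma_1|=O(r^{-3/4})$. This gives:

**(∗)** For each $K$ there are $\mu_0>0$ and $\nu_0\in(0,\pi/2)$ such that, for $|x|\le K$, the function $\langle x,g\rangle-\gamma$ has no zero where $|\nu|>\nu_0$ and has negative $\nu$-derivative where $|\mu|>\mu_0$.

The set $\{|\mu|\le\mu_0,\ |\nu|\le\nu_0\}$ is compact in $\mathbb D$, and $\{|\nu|>\nu_0\}$ has four components.

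### Step 3. Independence in (4)

We use a nodal argument of Radó–Kneser type. Let $k=\langle x,g\rangle-c\gamma$ with $(x,c)\ne0$. Then $k\not\equiv0$, because $\gamma$ is unbounded and the corner values of $g$ form a basis. Since $\operatorname{div}_\Sigma(g_4^2\nabla(k/g_4))=0$, no nodal domain of $k$ is relatively compact in $\mathbb D$.

We claim that $k$ has at most four nodal domains.

- If $c\ne0$, then by (∗) each nodal domain contains a component of $\{|\nu|>\nu_0\}$.
- If $c=0$, then $k/g_4$ is continuous on $\overline{\mathbb D}$ and solves its equation on all of $\Sigma$. By the strong maximum principle, the maximum of $|k|/g_4$ on the closure of a nodal domain is attained at a corner. The domain then contains a neighbourhood of that corner.

A zero of order $m\ge3$ would give $2m\ge6$ sectors of alternating sign. These lie in distinct nodal domains, since otherwise a Jordan curve through the zero would enclose a relatively compact nodal domain. So the 2-jet of $k$ never vanishes. Together with the equation for $\Phi$, this is the independence in (4).

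### Step 4. The flexible graph

The five vectors in (4) span $\mathbb C^5$, so $\ell=\ell_z=0$ implies $\ell_{zz}\ne0$. Hence $M$ is closed in $\mathbb D\times\mathbb R^4$, and by (∗) the immersion $x:M\to\mathbb R^4$ is proper.

Also, $M$ is nonempty. The 2-jet of $g$ spans $\mathbb R^4$ everywhere, so $dg$ cannot have rank at most one on an open set. Over a point where $dg$ has rank two, the fibre of $M$ is a line.

Let $M_1$ be a component of $M$. It is complete with normal $g$, so by (10) it is an entire graph of slope $O(\delta)$. It satisfies Lemma 1, with $\Gamma^1=-h_{\bar z}/2h$ and $\Gamma^2=-h_z/2h$ by (9). Substitution shows that, for every $t\in\mathbb R$,
$$\tau_t=\theta_t^2=\frac{1-it\bar\zeta}{1+it\zeta},\qquad\theta_t=\frac{|1+it\zeta|}{1+it\zeta},$$
solves (3). Since $h>0$, different values of $t$ give different values of $\tau_t$ at each point. As $M_1$ is simply connected, we obtain pairwise nowhere congruent isometric immersions $f_t$, with $f_0=x$.

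The right side of (2) is analytic on $\mathbb D$ and flat on an open subset. It is therefore flat everywhere, and $R_t$ extends to $\mathbb D$. Normalize $R_t(0)=I$. Here $D$ is a rotation, so $|dR_t|\le C|\nabla g|$. Integrating (10) gives $|R_t-I|\le C\delta$, uniformly in $z$ and $t$. The normal of the complete hypersurface $f_t$ is $R_tg$, so every $f_t$ is an entire graph. This proves part 1.

### Step 5. The graph with exactly one deformation

On each end, $\Delta g=O(r^{-7/2})$. After subtracting its limit and cutting off, $g$ is the Newtonian potential of its Laplacian. Hence $|\nabla g|=O(r^{-2})$, and (5) gives $|d\Omega|\le Ch/r^2$. Integrating along the axis, where $h=0$, and then along arcs $r=\text{const}$ shows that $\Omega$ is bounded.

Choose a small vector $e\ne0$ orthogonal to $g(0)$, and put $S=(I+ee^T)^{1/2}$. Then $|S\varphi|^2=h+\langle e,\varphi\rangle^2$ is not harmonic on $\mathbb D$, because the second term is nonconstant and has an interior minimum.

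Apply Theorem D to $\sqrt t\,(S\varphi,\varphi_0)$ for small $t>0$. The envelope is $S^{-1}x$, and the skew matrix is $tS\Omega S$, which is uniformly small. On the component corresponding to $M_1$, both $f_\pm$ are therefore complete with nearly vertical normals. So both are entire graphs of small slope.

Finally, $E/t\to2i(|S\varphi|^2)_{z\bar z}\not\equiv0$ as $t\to0$. For small $t$, the analytic function $E$ thus vanishes identically on no open set. Theorem D(b) proves part 2. ∎

## 4. Complete minimal discs in small balls of S³

We first solve a holomorphic problem in a loop group by Nadirashvili's labyrinth method [N, CR]; see [AL] for holomorphic null curves. We then pass to $S^3$ by the method of Dorfmeister, Pedit and Wu [DPW]. The main observation is that the first variation of a Hilbert norm on loops involves only one linear functional of the Weierstrass data. A López–Ros transformation [LR] can preserve a functional arbitrarily close to it.

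### 4.1. The holomorphic problem

Let $\mathcal H=H^1(S^1,M_2(\mathbb C))$, with loop variable $\lambda$. This is a Hilbert space with continuous multiplication. For $\sigma\in\mathbb C^2$ put
$$N(\sigma)=\sigma\det(\sigma,\cdot)=\begin{pmatrix}-\sigma_1\sigma_2&\sigma_1^2\\-\sigma_2^2&\sigma_1\sigma_2\end{pmatrix}.$$
Then $|N(\sigma)|=|\sigma|^2$ and $N(B\sigma)=BN(\sigma)B^{-1}$ for $B\in SL_2(\mathbb C)$.

Let $V\subset\mathbb C$ be a simply connected domain containing $0$. Call a holomorphic map $\sigma:V\to\mathbb C^2$ *admissible* if its Wronskian $W=\det(\sigma,\sigma')$ has no zeros. Define $\Psi:V\to\mathcal H$ and a subharmonic function $\mathcal E_\sigma$ by
$$\Psi'=\lambda^{-1}\Psi N(\sigma),\qquad\Psi(0)=I,\qquad\mathcal E_\sigma=\|\Psi-I\|^2.$$
The *$\sigma$-length* of a path is $\int|\sigma|^2|dz|$. Jordan domains below are closed and have piecewise smooth boundary.

**Lemma 2.** *Let $\sigma$ be admissible, and let $A,K\subset V$ be disjoint Jordan domains. Let $c$ be a linear form on $\mathfrak{sl}_2(\mathbb C)$ such that the quadratic form $c\circ N$ is nondegenerate and $c(N(\sigma))$ has no zero on $K$. Then there is an admissible $\hat\sigma$ on $V$ with $c(N(\hat\sigma))=c(N(\sigma))$ that is arbitrarily close to $\sigma$ on $A$ and has $\min_K|\hat\sigma|$ arbitrarily large.*

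*Proof.* After a linear change of coordinates in $\mathbb C^2$, the quadratic form is $\sigma_1\sigma_2$. Fix $z_0\in A$. For a polynomial $k$ put
$$H(z)=\int_{z_0}^z\frac{W\,(1-e^{k\sigma_1\sigma_2})}{2\sigma_1\sigma_2}\,dz,\qquad\hat\sigma=(e^H\sigma_1,\,e^{-H}\sigma_2).$$
The integrand is holomorphic on $V$. The product $\sigma_1\sigma_2$ is unchanged, and the new Wronskian is
$$W-2H'\sigma_1\sigma_2=We^{k\sigma_1\sigma_2}\ne0.$$

Join $A$ to $K$ by a smooth arc $\alpha\subset V$ that is otherwise disjoint from them. Choose a continuous function $k_0$ on $A\cup\alpha\cup K$, supported in a subarc where $\sigma_1\sigma_2\ne0$, so that the corresponding integral over $\alpha$ has real part as large as desired. To do so, first turn the argument of $e^{k_0\sigma_1\sigma_2}$ so that $-We^{k_0\sigma_1\sigma_2}dz/(\sigma_1\sigma_2)$ is positive on a smaller subarc. Then increase its modulus there.

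The set $A\cup\alpha\cup K$ has connected complement. By Mergelyan's theorem, $k_0$ is a uniform limit of polynomials $k$ on it. For a close approximation, $H$ is small on $A$ and $\operatorname{Re}H$ is large on $K$. Since $\sigma_1\ne0$ on $K$, the lemma follows. ∎

**Lemma 3.** *There is an absolute constant $C_0$ with the following property. Let $\sigma$ be admissible on $V$. Let $D\subset V$ be a smooth Jordan domain with $0$ in its interior, and suppose $\mathcal E_\sigma<r\le1$ on $D$. Let $0<s<\frac12$. Then there are an admissible $\tilde\sigma$ on $V$, arbitrarily close to $\sigma$ on $D$, and a smooth Jordan domain $\tilde D\subset V$ containing $D$ in its interior, such that:*

- *$\mathcal E_{\tilde\sigma}<r+C_0s^2$ on $\tilde D$;*
- *every path from $D$ to $\partial\tilde D$ has $\tilde\sigma$-length at least $s$.*

*Proof.* In this proof, $C$ and the constants in $O(\cdot)$ are absolute.

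*Step 1: functionals.* Define
$$c_p(Y)=\langle\lambda^{-1}\Psi(p)Y,\ \Psi(p)-I\rangle_{\mathcal H},\qquad Y\in\mathfrak{sl}_2(\mathbb C).$$
This form is complex linear, and $|c_p|\le C$ where $\mathcal E_\sigma<1$. Let $Z$ be a primitive of $N(\sigma)$.

Cover $\partial D$ by finitely many small open discs in $V$ on which $\mathcal E_\sigma<r$ and $Z$ has oscillation less than $s^2$. We may also assume that each disc has a form $c$, with $c\circ N$ nondegenerate, such that
$$|c-c_p|<s,\qquad|c(N(\sigma(p)))|>2\eta|c| \tag{11}$$
for all $p$ in the disc. Indeed, $N(\sigma)\ne0$, so a generic small perturbation of $c_p$ works near $p$. Since there are finitely many discs, one constant $\eta>0$ serves for all.

*Step 2: the labyrinth.* Take an outer collar of $D$ with coordinates $(\vartheta,y)\in(\mathbb R/2m\mathbb Z)\times[0,1]$, where $y=0$ on $\partial D$. Make the collar so thin, and $m\ge2$ so large, that each rectangle $S_j=[j-1,j+1]\times[0,1]$ lies in one of the discs. Let $c^j$ be the form of that disc. Let $D'$ be the union of $D$ and the collar.

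For levels $\frac12<y_1<\dots<y_n<1$, define disjoint combs
$$T_j=\big(\{j\}\times[\tfrac12,1]\big)\ \cup\bigcup_{k\equiv j\ (2)}[j-\tfrac34,\,j+\tfrac34]\times\{y_k\},\qquad j=1,\dots,2m.$$
A path that crosses the collar and misses all combs changes $\vartheta$ by at least $\frac12$ between consecutive levels. Fix $n$ so large that every such crossing has Euclidean length greater than $1/\eta$.

Let $K_j$ be the closed $\beta$-neighbourhood and $U_j$ the open $2\beta$-neighbourhood of $T_j$ in the collar, for the maximum norm in $(\vartheta,y)$. For small $\beta$, the sets $\overline U_j\subset S_j\setminus D$ are pairwise disjoint. Each comb reaches $\partial D'$, so $K_j$ and $A_j=D'\setminus U_j$ are disjoint Jordan domains.

*Step 3: the deformation.* Apply Lemma 2 successively for $j=1,\dots,2m$, with the data $(A_j,K_j,c^j)$. At step $j$, the function $c^j(N(\sigma))$ is unchanged. At every other step, $\sigma$ changes arbitrarily little on $\overline U_j$. Also, $A_j$ is a Jordan domain containing $0$, so closeness of $\sigma$ on $A_j$ implies closeness of $\Psi$ there.

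With close enough approximations, the hypotheses of Lemma 2 therefore persist, and the final map $\tilde\sigma$ satisfies:

1. On $A=\bigcap A_j\supset D$, it is as close to $\sigma$ as we wish, and $\|\tilde\Psi-\Psi\|<s^2$.
2. On $\overline U_j$, we have $|c^j(N(\tilde\sigma))-c^j(N(\sigma))|<\eta s|c^j|$.
3. Every path in $D'$ from $D'\setminus K_j$ to $T_j$ has $\tilde\sigma$-length greater than $1$.

Properties 1 and 2, with (11), give $|\tilde\sigma|^2>\eta$ on the collar. Hence every path from $D$ to $\partial D'$ has $\tilde\sigma$-length greater than $1$, whether or not it meets a comb. The set $G$ of points at $\tilde\sigma$-distance at most $s$ from $D$ is thus a compact connected subset of the interior of $D'$.

*Step 4: the quadratic estimate.* We show that $\mathcal E_{\tilde\sigma}<r+C_0s^2$ on $G$. On $G\cap A$ this follows from property 1.

Let $p\in G\cap U_j$, and join $D$ to $p$ by a path of $\tilde\sigma$-length less than $2s$. This path stays in $D'$. It has a final segment $\alpha\subset\overline U_j$ starting at some $p'\in A$. The Euclidean length of $\alpha$ is at most $2s/\eta$.

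Put $Y=\int_\alpha N(\tilde\sigma)\,dz$, so that $|Y|\le2s$. Gronwall's inequality and property 1 give
$$\tilde\Psi(p)=\Psi(p')+\lambda^{-1}\Psi(p')Y+O(s^2).$$
Therefore
$$\mathcal E_{\tilde\sigma}(p)\le r+2\operatorname{Re}c_{p'}(Y)+Cs^2.$$
By (11) and property 2,
$$|c_{p'}(Y)|\le|c_{p'}-c^j|\,|Y|+|c^j(Z(p)-Z(p'))|+\eta s|c^j|\cdot\frac{2s}\eta\le Cs^2.$$
This proves the estimate.

By the maximum principle, the component of $\{\mathcal E_{\tilde\sigma}<r+C_0s^2\}\cap\operatorname{int}D'$ containing $G$ is simply connected. Take for $\tilde D$ a smooth Jordan domain in it that contains $G$ in its interior. ∎

**Proposition 4.** *Let $\sigma^0$ be admissible on $V$. Suppose $\mathcal E_{\sigma^0}<\delta^2\le1$ on a closed disc $D_0\subset V$ centred at $0$. Then there are a simply connected domain $L$, with $D_0\subset L\subset V$, and an admissible $\sigma$ on $L$, arbitrarily close to $\sigma^0$ on $D_0$, such that $\mathcal E_\sigma<\delta^2$ on $L$ and the length metric $|\sigma|^2|dz|$ is complete.*

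*Proof.* Choose $r_0$ with $\max_{D_0}\mathcal E_{\sigma^0}<r_0<\delta^2$. Put $s_n=s_0/n$, with $s_0<\frac12$ so small that $r_0+C_0\sum_{n\ge1} s_n^2<\delta^2$. Iterating Lemma 3 gives maps $\sigma^n$ and domains $D_n$. The domain $L=\bigcup D_n$ is simply connected.

Choose the successive approximations so close that $\sigma^n$ converges locally uniformly on $L$ to a map $\sigma$, close to $\sigma^0$ on $D_0$, with $|\sigma|^2\ge\frac12|\sigma^n|^2$ on each $D_n$. By Hurwitz's theorem $\sigma$ is admissible. The bound on $\mathcal E$ passes to the limit.

A divergent path crosses $D_n\setminus D_{n-1}$ for all large $n$. Its length is therefore infinite, because $\sum s_n=\infty$. ∎

### 4.2. Passage to S³

Consider three subgroups of the Banach Lie group $H^1(S^1,SL_2(\mathbb C))$:

- $\mathcal G^+$, the loops that extend holomorphically to $|\lambda|<1$;
- $\mathcal G^-$, the loops that extend holomorphically to $|\lambda|>1$ with value $I$ at $\infty$;
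- $\mathcal U$, the loops in $SU(2)$ with value $I$ at $\lambda=1$.

Fourier expansion shows that the Lie algebra of $\mathcal G^+$ is complementary to those of $\mathcal U$ and of $\mathcal G^-$. By the inverse function theorem, every loop $\Psi$ near $I$ factors smoothly and uniquely as $\Psi=UB$, with $U\in\mathcal U$ and $B=B_0+\lambda B_1+\cdots\in\mathcal G^+$ both near $I$. The same holds with $\mathcal G^-$ in place of $\mathcal U$.

Identify $S^3$ with $SU(2)$. The complexified quadratic form of $\mathbb R^4$ is then the determinant.

**Lemma 5.** *Let $\sigma$ be admissible on $L$, with $\mathcal E_\sigma<\delta^2$ and $\delta$ sufficiently small. Then $\xi=U|_{\lambda=-1}:L\to S^3$ is a conformal minimal immersion without umbilics. It satisfies $|\xi-I|\le C\delta$, and its length element is $2|B_0\sigma|^2|dz|\ge|\sigma|^2|dz|$.*

*Conversely, every conformal minimal immersion without umbilics and with $\xi(0)=I$ arises in this way near $0$.*

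*Proof.* We have
$$U^{-1}dU=\lambda^{-1}BN(\sigma)B^{-1}dz-dB\,B^{-1}. \tag{12}$$
The negative Fourier part is $\lambda^{-1}P\,dz$, where $P=N(\chi)$ and $\chi=B_0\sigma$. The form is skew-Hermitian on $|\lambda|=1$ and vanishes at $\lambda=1$. Hence
$$U^{-1}dU=(\lambda^{-1}-1)P\,dz-(\lambda-1)P^*d\bar z. \tag{13}$$
Flatness of (13) is equivalent to $P_{\bar z}=[P,P^*]$. At $\lambda=-1$ we get $\xi_z=-2\xi P$ and $\xi_{\bar z}=2\xi P^*$. Since $P$ is nilpotent,
$$\det\xi_z=0,\qquad\xi_{z\bar z}=-2\xi(PP^*+P^*P)=-2|P|^2\xi.$$
So $\xi$ is conformal and minimal, with length element $2|P||dz|$. The stated bounds hold because $U$ and $B$ are within $C\delta$ of $I$.

Let $g$ be the unit normal of $\xi$ in $S^3$, and let $Q=\langle\xi_{zz},g\rangle$ be the Hopf coefficient. Conformality gives $\xi_{zz}\equiv Qg\pmod{\xi_z}$. Also $\xi_{zz}=-2\xi P_z$. Therefore
$$Q^2=\det\xi_{zz}=4\det P_z=-4\det(\chi,\chi_z)^2.$$
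Comparing the $\lambda^0dz$ terms of (12) and (13) gives
$$(B_0)_zB_0^{-1}=P+[B_1B_0^{-1},P].$$
This matrix maps $\chi$ to a multiple of $\chi$, since $\ker P=\operatorname{im}P=\mathbb C\chi$. Hence $\det(\chi,\chi_z)=\det(\sigma,\sigma')$. So $Q^2=-4W^2\ne0$, and there are no umbilics.

For the converse, put $P=-\frac12\xi^{-1}\xi_z$. It is nonzero and nilpotent, and minimality gives $P_{\bar z}=[P,P^*]$. Integrate (13) with $U=I$ at $z=0$, so that $U|_{\lambda=-1}=\xi$. Near $0$, factor $U=\Psi B^{-1}$ with $\Psi\in\mathcal G^-$ and $B\in\mathcal G^+$. The form $\Psi^{-1}d\Psi$ contains only negative powers of $\lambda$, so it equals $\lambda^{-1}B_0^{-1}PB_0\,dz$.

Thus $\Psi$ is holomorphic, and $B_0^{-1}PB_0$ is holomorphic, nonzero and nilpotent. Locally it equals $N(\sigma)$ for a holomorphic $\sigma$. This $\sigma$ is admissible, because $Q^2=-4W^2$. ∎

*Proof of Theorem C.* Take $\delta$ small, $V=\mathbb D$ and $\sigma^0=(1,z)$. Choose $D_0$ so small that $\mathcal E_{\sigma^0}<\delta^2$ on it. Proposition 4 and Lemma 5 give a complete minimal disc without umbilics within distance $C\delta$ of $I$. Since $\delta$ is arbitrarily small and $S^3$ is homogeneous, the theorem follows. ∎

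## 5. Minimal hypersurfaces: proof of Theorem B

### Existence

We use twisted cones, of the kind considered by Bryant [Br] in special Lagrangian geometry.

Let $\xi:L\to S^3$ be a simply connected minimal surface without umbilics, with metric $ds^2$, normal $g$ and Hopf coefficient $Q$. Let $b>0$ solve $\Delta b+2b=0$. The components of $\xi$ solve the same equation, so we can define
$$F(p,t)=\psi(p)+t\,\xi(p),\qquad d\psi=b\,d^c\xi-\xi\,d^cb, \tag{14}$$
on $L\times\mathbb R$. Then
$$dF=(t+ib)\,\xi_z\,dz+(t-ib)\,\xi_{\bar z}\,d\bar z+(dt-d^cb)\,\xi.$$
So $F$ is an immersion with normal $g$ and fundamental forms
$$\mathrm I=(t^2+b^2)\,ds^2+(dt-d^cb)^2,\qquad\mathrm{II}=(t+ib)Q\,dz^2+(t-ib)\bar Q\,d\bar z^2.$$
It is minimal and has rank two everywhere. Since $b\ne0$, Lemma 1 shows that it is nowhere ruled and nowhere surface-like.

The normal $g$ of a minimal surface in $S^3$ is harmonic, so $\Gamma^1=\Gamma^2=0$. Every constant $\theta\in S^1$ therefore gives an isometric minimal immersion. Two of these are congruent only when their values of $\theta^2$ agree.

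Suppose $ds^2$ is complete and $\inf b>0$. A path of finite length in $L\times\mathbb R$ projects to a path of finite length in $L$, which stays in a compact set. There $|d^cb|\le C\,ds$, so $t$ is bounded along the path as well. Hence $F$ is complete.

By Theorem C we can take $\xi$ complete with $\langle\xi,e_4\rangle\ge\frac12$. The choice $b=\langle\xi,e_4\rangle$ proves the first part of Theorem B.

### Approximation

Let $f:M^3\to\mathbb R^4$ be minimal, of rank two and nowhere surface-like. We first put it locally in the form (14).

Let $A$ be its shape operator, $T$ a unit nullity field, and $C=-\nabla T$ on $T^\perp$. The Codazzi equation gives $\nabla_TA=AC$ on $T^\perp$, so $AC$ is symmetric and traceless. Hence $C=\alpha I+\beta J$, where $J$ is rotation by a right angle. By (F), $\beta\ne0$ on an open dense set.

On that set, $\xi=f_*T$ descends to $L$ and satisfies $d\xi=-f_*C$. Its second fundamental form $-\langle A\cdot,C\cdot\rangle$ is traceless and nondegenerate. So $\xi$ is a minimal surface without umbilics.

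Write $f=\psi+t\xi$. In a conformal coordinate, $\psi_z=c\,\xi_z+\mu\,\xi$ with $c$ nonreal. Subtract $(\operatorname{Re}c)\xi$ from $\psi$, and reverse the orientation if necessary. Then $c=ib$ with $b>0$. Reality of $\psi_{z\bar z}$ gives $\mu=-ib_z$ and $\Delta b+2b=0$. This is (14). Call these data $(\xi_0,b_0)$.

Normalize $\xi_0(0)=I$, and take small concentric closed discs $D_0\subset\operatorname{int}D_*$. Use the converse in Lemma 5, then apply Proposition 4 on discs $V$ shrinking to $D_0$. We obtain complete minimal immersions $\xi_k:L_k\to S^3$ without umbilics such that:

- $D_0\subset L_k\subset D_*$, and the Euclidean area of $L_k\setminus D_0$ tends to zero;
- $\xi_k\to\xi_0$ smoothly on compact subsets of $\operatorname{int}D_0$;
- $v_k=\langle\xi_k,I\rangle\ge\frac12$ on $L_k$, and $v_0=\langle\xi_0,I\rangle\ge\frac12$ on $D_*$.

It remains to approximate $b_0$. On $L_k$, a function $b$ solves $\Delta b+2b=0$ exactly when $\operatorname{div}(v_k^2\nabla(b/v_k))=0$ in the plane. Put $a_k=v_k^2$ on $L_k$ and $a_k=v_0^2$ on $D_*\setminus L_k$. Let $\beta_0=b_0/v_0$, and solve weakly
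$$\operatorname{div}(a_k\nabla\beta_k)=0\ \text{ in }D_*,\qquad\beta_k=\beta_0\ \text{ on }\partial D_*.$$
The maximum principle gives $\beta_k\ge\min\beta_0>0$. Testing with $\beta_k-\beta_0$ gives
$$\|\nabla(\beta_k-\beta_0)\|_{L^2}\le4\,\|(a_k-v_0^2)\nabla\beta_0\|_{L^2}\longrightarrow0.$$
By interior regularity, $b_k=v_k\beta_k$ is smooth on $L_k$ and converges smoothly to $b_0$ inside $D_0$. It solves $\Delta b_k+2b_k=0$ and has positive infimum. The hypersurfaces (14) built from $(\xi_k,b_k)$ are therefore complete. After translations, they converge smoothly to $f$ near the chosen point. ∎
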